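\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title{Displaying groups by convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Isom}{{\rm Isom}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\begin{document}

\begin{abstract}
V. Ferenczi and C. Rosendal proved that a closed group of isometries of a separable real Banach space is the full isometry group of an equivalent norm, provided it contains $-\Id$ and distinguishes a sequence with dense linear span near whose first term the norm is locally uniformly rotund.

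A short and self-contained proof of this theorem is given. The new unit ball is the closed convex hull of a subset of the old unit sphere, and its isometries are read off from the isolated points of that subset. Bellenot's pimple norms are not needed. The application to closed subgroups of $S_\infty$ and the spaces $c_0$, $C([0,1])$, $\ell_p$ and $L_p$ is included.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to give an elementary way of renorming a real Banach space $X$ so that a prescribed group becomes its group $\Isom(X)$ of surjective linear isometries. Groups of operators will always carry the strong operator topology, for which $\Isom(X)$ is a Polish group when $X$ is separable. The following terminology is due to V. Ferenczi and C. Rosendal \cite{FR}.

\begin{defi}
A topological group $G$ is {\em displayable} on $X$ if $X$ has an equivalent norm $\triple\cdot$ for which $\Isom(X,\triple\cdot)$ and $G$ are isomorphic as topological groups.
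\end{defi}

Y. Gordon and R. Loewy \cite{GL} showed that any finite subgroup of $GL(\R^n)$ containing $-\Id$ is the isometry group of a norm. In infinite dimension, S. Bellenot \cite{Bel} displayed $\{-1,1\}$ on every separable real space, and K. Jarosz \cite{J} removed the separability assumption. Bellenot starts from a locally uniformly rotund (LUR) norm and attaches to its unit ball a sequence of small cones, or {\em pimples}, whose sizes are so different that no isometry can exchange them. Ferenczi and E. M. Galego \cite{FG} attached pimples along whole orbits and so treated groups acting freely on some discrete orbit. The main result of \cite{FR}, Theorem 19 there and Theorem \ref{main} below, extends this to groups that may be uncountable. It implies that the closed subgroups of the infinite symmetric group $S_\infty$ having a non-trivial central involution are displayable on the classical spaces.

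Most of the work in \cite{FR} goes into the geometry of the pimpled ball. It begins with Bellenot's analysis of a single pimple. One then shows that infinitely many pimples do not interfere with each other, finds the isolated extreme points of the new ball, and estimates the maximal segments of the new sphere issuing from them.

We shall avoid all of this by discarding points of the sphere rather than adding points outside it. If $A$ is a set of unit vectors at which the norm is LUR, then any automorphism preserving the closed convex hull of $A$ also preserves $\overline A$. So the shape of the hull never has to be examined. We take for $A$ an open piece of the sphere, which gives the hull an interior, together with a sequence of discrete orbits. These orbits are told apart by the distance from one of their points to the rest of $A$, and all estimates come from the triangle inequality.

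Several ideas are inherited. Marking points at rapidly decreasing scales goes back to \cite{Bel}. The vectors $y_n$ whose orbits we use are those of \cite{FR}, and the concluding step, that an operator preserving these orbits lies in the group, is adapted from \cite{FG,FR}. Lemma \ref{hull} combines two standard facts on strongly exposed points. Our contribution is the choice of the unit ball and the way in which the orbits are recovered from it.

The proof of Theorem \ref{main} uses no outside result except the Hahn--Banach Theorem. After it, we derive the application to $S_\infty$. We end with an example showing that local uniform rotundity at a single point would not suffice, which also answers a question of \cite{FR}.

\section{Displays: notation and hypotheses}

All spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $(X,\norm\cdot)$, and $GL(X)$ for its group of bounded linear automorphisms. Distances and operator norms always refer to the original norm $\norm\cdot$. This norm is {\em LUR at} $x\in S_X$ if
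$$
\norm{u_k}\to1\quad\text{and}\quad\norm{x+u_k}\to2\qquad\text{imply}\qquad u_k\to x.
$$
It is {\em LUR in a neighbourhood of} $x$ if it is LUR at all unit vectors close enough to $x$. The set of points where the norm is LUR is invariant under isometries.

For $G\leqslant\Isom(X)$, let $G(x_0,\ldots,x_{n-1})$ be the subgroup of $G$ fixing each of the vectors $x_0,\ldots,x_{n-1}$. For $n=0$, this is $G$ itself.

\begin{defi}[\cite{FR}]
A finite or infinite sequence $(x_n)_{n\geqslant0}$ in $X$ is {\em $G$-distinguished} if each $x_n$ has a discrete orbit under $G(x_0,\ldots,x_{n-1})$.
\end{defi}

For $y\in X$ we put
$$
\delta(y)=\inf\{\norm{gy-y}\;:\;g\in G,\ gy\neq y\},
$$
with $\inf\emptyset=\infty$. Thus $Gy$ is discrete exactly when $\delta(y)>0$. As $G$ acts by isometries, any two distinct points of $Gy$ are at least $\delta(y)$ apart.

\section{Renormings by convex hulls}

\subsection{Hulls of sets of LUR points}

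A point where the norm is LUR is strongly exposed, and a strongly exposed point of the closed convex hull of a set lies in the closure of that set. We use these classical facts in the following form.

\begin{lemma}\label{hull}
Let $A\subseteq S_X$ be a set at every point of which the norm is LUR, and let $K$ be its closed convex hull. If $T\in GL(X)$ and $TK=K$, then $T\overline A=\overline A$.
\end{lemma}

\begin{proof}
Let $a\in A$ and pick $f\in S_{X^*}$ with $f(a)=1$. Since $a\in K\subseteq B_X$ and $K=TK$ is also the closed convex hull of $TA$, there are $u_k\in TA\subseteq B_X$ with $f(u_k)\to1$. Then $\norm{u_k}\to1$ and $\norm{a+u_k}\to2$, so $u_k\to a$. Hence $\overline A\subseteq\overline{TA}=T\overline A$. The same applies to $T^{-1}$.
\end{proof}

\subsection{Discrete orbits and the main theorem}

\begin{lemma}\label{orbit}
Let $G\leqslant\Isom(X)$ and $x,y\in S_X$. Assume that the $G$-orbit of $y$ and the $G(y)$-orbit of $x$ are discrete. If $0<t<\delta(y)/2$, then $z=y+tx$ has a discrete $G$-orbit and $G(z)=G(y,x)$.
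\end{lemma}

\begin{proof}
If $g\in G\setminus G(y)$, then $\norm{gz-z}\geqslant\delta(y)-2t>0$. If $g\in G(y)$, then $\norm{gz-z}=t\norm{gx-x}$, which vanishes on $G(y,x)$ and is bounded away from $0$ on the rest of $G(y)$.
\end{proof}

\begin{thm}[V. Ferenczi and C. Rosendal \cite{FR}]\label{main}
Let $G$ be a closed subgroup of $\Isom(X,\norm\cdot)$, where $X$ is a separable real Banach space, and suppose that $-\Id\in G$. Suppose also that $(x_n)_{n\geqslant0}$ is a finite or infinite $G$-distinguished sequence in $S_X$ with dense linear span, and that $\norm\cdot$ is LUR in a neighbourhood of $x_0$. Then $G=\Isom(X,\triple\cdot)$ for some equivalent norm $\triple\cdot$.
\end{thm}

\begin{proof}
If $\dim X=1$, then $G=\{\pm\Id\}=\Isom(X)$. So assume that $\dim X\geqslant2$, whereby $S_X$ is connected and has no isolated points.

Deleting every $x_n$ that lies in the span of its predecessors, we may assume the sequence to be linearly independent. If it is finite, then it spans $X$, only $\Id$ fixes all its terms, and it stays distinguished however it is prolonged. In that case we supply the missing terms during the induction below, taking for $x_{n+1}$ any unit vector other than $\pm y_n$.

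\medskip
\noindent{\em The norm.}
Fix $0<r\leqslant\delta(x_0)/4$ such that $\norm\cdot$ is LUR at all unit vectors within $2r$ of $x_0$, and let
$$
W=\{x\in S_X\;:\;r<\dist(x,Gx_0)<2r\}.
$$
This set is open in $S_X$ and $G$-invariant, hence symmetric. It contains every unit vector at distance $3r/2$ from $x_0$, and there are such vectors by connectedness. So the symmetric convex set $\conv W$ contains the non-empty open set $\{tw:0<t<1,\ w\in W\}$, and we may fix $M\geqslant1$ with
$$
M^{-1}B_X\subseteq\overline{\conv}\,W.
$$

Starting from $y_0=x_0$, we choose unit vectors $y_n$ with discrete $G$-orbits such that
$$
G(y_n)=G(x_0,\ldots,x_n),\qquad\spn\{y_0,\ldots,y_n\}=\spn\{x_0,\ldots,x_n\},
$$
and such that the numbers $d_{-1}=r$ and $d_n=\norm{y_{n+1}-y_n}$ satisfy
\begin{equation}\label{small}
0<d_n\leqslant\frac1{4M}\min\{\delta(y_n),d_{n-1}\}\qquad(n\geqslant0).
\end{equation}
Indeed, given $y_n$, the vector $(y_n+tx_{n+1})/\norm{y_n+tx_{n+1}}$ differs from $y_n$ for $t>0$ and tends to $y_n$ as $t\to0$. By Lemma \ref{orbit}, it will do as $y_{n+1}$ for any small $t>0$. Summing a geometric series, we get
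\begin{equation}\label{tail}
\norm{y_m-y_{n+1}}\leqslant\sum_{k>n}d_k\leqslant d_n/3\qquad(m>n\geqslant-1).
\end{equation}
In particular, every $y_m$ is within $r/3$ of $x_0$. Now set
$$
A=W\cup\bigcup_{n\geqslant0}Gy_n,\qquad K=\overline{\conv}\,A.
$$
Then $K$ is $G$-invariant and $M^{-1}B_X\subseteq K\subseteq B_X$. So $K$ is the unit ball of an equivalent norm $\triple\cdot$ with $G\leqslant\Isom(X,\triple\cdot)$.

Let $T\in\Isom(X,\triple\cdot)$, so that $TK=K$ and $\norm T,\norm{T^{-1}}\leqslant M$. Since $\norm\cdot$ is LUR at every point of $A$, Lemma \ref{hull} gives $T\overline A=\overline A$. We must show that $T\in G$.

\medskip
\noindent{\em $T$ maps each $y_n$ into its orbit.}
For $a\in\overline A$, let $\gamma(a)=\dist(a,\overline A\setminus\{a\})$. We claim that
\begin{equation}\label{gap}
2d_n/3\leqslant\gamma(y_n)\leqslant d_n.
\end{equation}
The point $y_{n+1}$ gives the upper bound. For the lower bound, it is enough to consider points of $A$. Those of $Gy_n\setminus\{y_n\}$ are at distance at least $\delta(y_n)\geqslant d_n$ from $y_n$, and those of $W$ at distance at least $r-r/3\geqslant d_n$. As for the other orbits, note that $\dist(y_{n+1},Gy_n)=d_n$, because $2d_n\leqslant\delta(y_n)$. By \eqref{tail}, it follows that for $m>n$,
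$$
\dist(Gy_m,Gy_n)=\dist(y_m,Gy_n)\geqslant2d_n/3.
$$
For $m<n$, the same inequality with the indices exchanged gives $\dist(Gy_m,Gy_n)\geqslant2d_m/3\geqslant2d_n/3$. This proves \eqref{gap}.

As $T$ and $T^{-1}$ are $M$-Lipschitz bijections of $\overline A$, we have
$$
M^{-1}\gamma(y_n)\leqslant\gamma(Ty_n)\leqslant M\gamma(y_n).
$$
Thus $Ty_n$ is isolated in $\overline A$, so it belongs to $A$ but not to $W$. Say $Ty_n\in Gy_m$. Then $\gamma(Ty_n)=\gamma(y_m)$, and by \eqref{gap} the ratios $d_m/d_n$ and $d_n/d_m$ are both at most $3M/2$. By \eqref{small}, this forces $m=n$.

\medskip
\noindent{\em $T$ belongs to $G$.}
Write $Ty_n=g_ny_n$ with $g_n\in G$. For $k<n$, \eqref{tail} and \eqref{small} give
$$
\norm{g_ny_k-g_ky_k}=\norm{(g_n-T)(y_k-y_n)}\leqslant2M\cdot\tfrac43d_k<\delta(y_k).
$$
Hence $g_ny_k=g_ky_k=Ty_k$ for all $n>k$. Since the $y_k$ have dense linear span and $\norm{g_n}=1$, the sequence $(g_n)$ converges to $T$ pointwise on $X$. So the automorphism $T$ is an isometry of $\norm\cdot$, and $T\in G$ because $G$ is closed.
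\end{proof}

\subsection{Subgroups of $S_\infty$ and the classical spaces}

Let $Y\neq\{0\}$ be a separable Banach space, let $E$ be $c_0$ or $\ell_p$ with $1\leqslant p<\infty$, and let $E(Y)$ be the space of sequences $x=(x(i))_i$ in $Y$ such that $|x|=(\norm{x(i)}_Y)_i$ belongs to $E$. To apply Theorem \ref{main}, we need an invariant LUR norm on $E(Y)$. Such norms were used in \cite{FG,FR}, and the argument for sums of LUR spaces goes back to A. R. Lovaglia \cite{Lov}. We include it for completeness, relying on three classical results.
\begin{itemize}
\item Every separable Banach space has an equivalent LUR norm (M. Kadec, see \cite[Chapter II]{DGZ}).
\item For $1<p<\infty$, the norm of $\ell_p$ is uniformly convex, hence LUR \cite{Cl}.
\item Day's equivalent norm $\sup\big(\sum_j4^{-j}a(i_j)^2\big)^{1/2}$ on $c_0$, where the supremum is over sequences $(i_j)_{j\geqslant 1}$ of distinct indices, is LUR \cite{Rain}.
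\end{itemize}

\begin{lemma}\label{lur}
The space $E(Y)$ has an equivalent LUR norm that is invariant under all permutations of the coordinates.
\end{lemma}

\begin{proof}
First, $E$ has an equivalent LUR norm $N$ that is invariant under permutations and satisfies $N(a)\leqslant N(b)$ whenever $|a|\leqslant|b|$. Only $\ell_1$ is not covered by the results above, and there we take $N(a)^2=\norm a_1^2+\norm a_2^2$. If $N(a_k)\to N(a)$ and $N(a+a_k)\to2N(a)$, then
$$
(\norm{a_k}_1-\norm a_1)^2+\norm{a_k-a}_2^2\leqslant2N(a)^2+2N(a_k)^2-N(a+a_k)^2\to0.
$$
So $a_k\to a$ coordinatewise and $\norm{a_k}_1\to\norm a_1$, whence $a_k\to a$ in $\ell_1$.

Now give $Y$ an LUR norm and put $\norm x=N(|x|)$ on $E(Y)$. Suppose that $\norm{x_k}\to\norm x=1$ and $\norm{x+x_k}\to2$. Let $a=|x|$, $a_k=|x_k|$ and $b_k=|x+x_k|/2$, so that $N(b_k)\to1$. From $2b_k\leqslant a+a_k$ we get $N(a+a_k)\to2$, and so $a_k\to a$. From $2b_k\leqslant a+b_k+(a_k-a)/2$ we then get $N(a+b_k)\to2$, and so $b_k\to a$. As $Y$ is LUR, it follows that $x_k(i)\to x(i)$ for each $i$. Finally, $|x_k-x|\leqslant2a+|a_k-a|$. Hence $\limsup_k\norm{x_k-x}$ is at most twice the $N$-norm of any tail of $a$, and therefore is $0$.
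\end{proof}

The set $\Omega$ in the next proof is taken from \cite[Lemma 20]{FR}, and the representation is the one used there, written in terms of odd functions.

\begin{thm}[cf. {\cite[Theorem 22]{FR}}]\label{classical}
Let $G$ be a closed subgroup of $S_\infty$ whose centre contains an involution $s\neq1$. Then $G$ is displayable on $E(Y)$. In particular, it is displayable on $c_0$, on $C([0,1])\simeq c_0(C([0,1]))$, and on $\ell_p$ and $L_p\simeq\ell_p(L_p)$ for $1\leqslant p<\infty$.
\end{thm}

\begin{proof}
Since $s$ is central, $G$ acts diagonally on the countably infinite set
$$
\Omega=\{n\in\N:s(n)\neq n\}\times\N,
$$
where $s$ has no fixed point. Index the coordinates of $E(Y)$ by $\Omega$, use the norm of Lemma \ref{lur}, and let
$$
X=\{x\in E(Y)\;:\;x(s\omega)=-x(\omega)\text{ for all }\omega\in\Omega\}.
$$
The norm of $X$ is LUR. Restriction to a set containing one point of each pair $\{\omega,s\omega\}$ shows that $X\simeq E(Y)$. The formula $(\rho(g)x)(\omega)=x(g^{-1}\omega)$ defines a homomorphism $\rho\colon G\to\Isom(X)$ with $\rho(s)=-\Id$.

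For $\omega\in\Omega$ and $y\in Y\setminus\{0\}$, let $u_{\omega,y}\in X$ have the value $y$ at $\omega$, $-y$ at $s\omega$ and $0$ elsewhere. These vectors have dense linear span in $X$, and $\rho(g)u_{\omega,y}=u_{g\omega,y}$. So $\rho$ is continuous. If $\omega\neq\omega'$, then $u_{\omega,y}-u_{\omega',y}$ has the value $y$ or $2y$ at $\omega$. Thus, for fixed $y$, the vectors $u_{\omega,y}$ are uniformly separated. It follows that $\rho$ is injective and that each $u_{\omega,y}$ has a discrete orbit. Normalizing countably many of these vectors, we obtain a $\rho(G)$-distinguished sequence in $S_X$ with dense linear span.

Suppose that $\rho(g_k)\to T$ in $\Isom(X)$, so that also $\rho(g_k^{-1})\to T^{-1}$. By the separation just noted, $g_k\omega$ and $g_k^{-1}\omega$ are eventually constant for every $\omega$. Looking at second coordinates, we see that $(g_k)$ converges in $S_\infty$. Its limit $g$ lies in $G$, and $T=\rho(g)$. Hence $\rho$ is a topological isomorphism of $G$ with a closed subgroup of $\Isom(X)$, to which Theorem \ref{main} applies.
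\end{proof}

\section{Comments and a question}

\subsection{Displays by nearby norms}

When $\norm\cdot$ is LUR on all of $S_X$, the norm $\triple\cdot$ may be taken as close to $\norm\cdot$ as we wish, as is the case for pimple norms. In the proof of Theorem \ref{main}, take $r<1/3$ and $W=\{x\in S_X:\dist(x,Gx_0)>r\}$. Every unit vector is then within $3r$ of $W$, so $(1-3r)B_X\subseteq\overline{\conv}\,W$ by the Hahn--Banach Theorem. The rest of the proof is unchanged and gives $\norm\cdot\leqslant\triple\cdot\leqslant(1-3r)^{-1}\norm\cdot$.

\subsection{Displays and the LUR hypothesis}

In \cite[Section 7]{FR} it is asked whether the geometric hypothesis can be dropped for a countable bounded group $G\ni-\Id$ on a separable space, if $G$ has a {\em distinguished point}, that is, a vector $x$ with $\inf_{g\neq\Id}\norm{gx-x}>0$. The answer is negative. The group in part (a) below has index two in a group that L. Antunes, V. Ferenczi, S. Grivaux and C. Rosendal \cite{AFGR} used to show that the weak and strong operator topologies differ on the isometries of the space $c$ of convergent sequences.

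\begin{ex}\label{example}
Let $H\leqslant\Isom(c)$ consist of the maps that change the signs of a finite and even number of coordinates.
\begin{itemize}
\item[(a)] The countable group $\{\pm h:h\in H\}$ has a distinguished point, but is not the isometry group of any equivalent norm on $c$.
\item[(b)] The group $G=\{\pm(1\oplus h):h\in H\}$ on $\R\oplus_2c$ shows that Theorem \ref{main} fails if the norm is only assumed to be LUR at $x_0$.
\end{itemize}
\end{ex}

\begin{proof}
Let $\sigma_n$ change the sign of the $n$th coordinate, and let $\mathbf 1=(1,1,\ldots)$.

(a) Each element of the group other than $\Id$ moves $\mathbf 1$ by a distance $2$. The averages $\frac1m\sum_{n=1}^m\sigma_0\sigma_n$ of elements of $H$ converge to $\sigma_0$ in operator norm. So $\sigma_0$ has norm at most $1$ for any $H$-invariant equivalent norm and, being an involution, is an isometry of it. But $\sigma_0$ is not in the group.

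(b) Let $x_0=(1,0)$ and $x_1=(0,\mathbf 1)$. For a unit vector $u=(t,v)$ we have $\norm{x_0\pm u}^2=2\pm2t$, so the norm is LUR at $x_0$. Each $g\in G\setminus\{\Id\}$ moves $x_1$ by a distance $2$. Hence $G$ is closed and, as $Gx_0=\{\pm x_0\}$, every sequence beginning with $x_0,x_1$ is $G$-distinguished. By the averaging used in (a), the map $1\oplus\sigma_0\notin G$ is an isometry of every $G$-invariant equivalent norm.
\end{proof}

In both groups of Example \ref{example}, the weak operator topology is strictly coarser than the strong one. We do not know whether this is the only obstruction.

\begin{quest}
Does Theorem \ref{main} remain true if the LUR hypothesis is replaced by the assumption that the weak and strong operator topologies agree on $G$?
\end{quest}

\end{document}
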